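\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}

\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\e}{\mathcal{E}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\bC}{\overline{C}}
\newcommand{\uj}{\underline{j}}
\newcommand{\uk}{\underline{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ev}{\operatorname{ev}}
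\newcommand{\osp}{\mathfrak{osp}}

\begin{document}

\title{Natural versus formal operations in Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahl approximated the natural operations on the Hochschild complex of algebras over a prop by a computable complex of formal operations. We compute the natural operations themselves. For algebras over any dg-operad, over any commutative ring, the approximation is a quasi-isomorphism. For open topological conformal field theories over a fixed ground ring it is not. We show that it becomes exact when the ground ring varies: the operations of a given weight that are compatible with base change and with direct factors are precisely the formal ones, and their homology is the integral homology of moduli spaces of Riemann surfaces. The same holds rationally for symmetric Frobenius algebras and Sullivan diagrams. Finally, every non-zero rational class in either complex acts non-trivially on the Hochschild homology of some algebra, although infinitely many non-zero classes of moduli space act trivially on all field theories over a field.
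\end{abstract}

\maketitle

\section*{Introduction}

Let $\e$ be a dg-prop with $\Ai$--multiplication, so that an $\e$--algebra $A$ has a Hochschild complex $C(A)$. For a pair of natural numbers $x=(n,m)$, put
$$C^x(A)=C(A)^{\ot n}\ot A^{\ot m}.$$
The linear maps $C^x(A)\to C^y(A)$ that are natural in $A$ form the chain complex $\Nat^\ot_\e(x,y)$ of \emph{natural operations}. Wahl \cite{W} introduced a second complex $\Nat_\e(x,y)$, of \emph{formal operations}, in which naturality is required for all dg-functors on $\e$, monoidal or not. There is a restriction map
$$r\colon \Nat_\e(x,y)\longrightarrow\Nat_\e^\ot(x,y).$$
Her main theorem is an explicit model for the source of $r$. For the prop $\OO$ of open topological conformal field theories, she identifies this model up to quasi-isomorphism with the chains $\OC$ on the moduli spaces of open-closed cobordisms. For the prop $H_0(\OO)$ of symmetric Frobenius algebras, she obtains the complex $\SD$ of Sullivan diagrams. The actions of these complexes go back to \cite{Cos,KS,TZ,WW}.

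Klamt \cite{Kla} has since computed the formal operations for commutative algebras, and Barkan, Steinebrunner and Zhang \cite{BSZ} have lifted the computation for $\OO$ from chains to spaces. These results again concern the source of $r$, and the determination of the target is recorded as an open problem in \cite{Nie}. The present paper is about the target. We begin with operads.

\begin{Th}[see Theorem~\ref{operad}]\label{A}
Let $\e$ be the prop of a dg-operad with $\Ai$--multiplication, over any commutative ring. Then $r$ is an injective quasi-isomorphism for all $x,y$.
\end{Th}

No cofibrancy or flatness is assumed. Injectivity is \cite[Ex.~2.11]{W}. An operad in ungraded vector spaces can be recovered from the natural operations on its algebras in characteristic $0$ (Fresse, see \cite[Ex.~2.13]{W}), and more generally over an infinite field \cite{DHL}. It is also shown in \cite{DHL} that this fails over finite fields, because of Frobenius powers, and for graded modules, because each degree can be rescaled separately. Our proof shows that in chain complexes these additional operations cancel in homology.

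\medskip

For $\e=\OO$ or $H_0(\OO)$, the map $r$ is not a quasi-isomorphism. All maps of $\e$--algebras are invertible, so the function which is $1$ on algebras of rank one and $0$ on all others is a natural operation from $(0,0)$ to $(0,0)$. It is not homologous to a formal one, since a formal operation evaluated on the product algebra $\Z^N$ is a polynomial in $N$. There is also a defect in the other direction: in every genus there are non-zero classes in $H_*(\OC)$ that act trivially on the Hochschild homology of every $\OO$--algebra over a field (Proposition~\ref{vanish}).

Both defects can be removed. We consider algebras over all torsion-free commutative dg-rings $R$, and call a family of $R$--linear maps $\nu_A\colon C^x(A)\to C^y(A)$ a \emph{stable operation} if it commutes with base change and if $\nu_A$ is the restriction of $\nu_{A\times B}$ to the factor $A$. We say that $\nu$ has \emph{weight} $w$ if multiplying the pairing of $A$ by a unit $t$ multiplies $\nu_A$ by $t^w$. The weight imposes no restriction, as every stable operation is uniquely a locally finite sum of homogeneous ones (Lemma~\ref{weights}). Write $\NN_{\e,w}(x,y)$ for the complex of stable operations of weight $w$, and $\NN^\QQ_{\e,w}(x,y)$ for its analogue with $R$ ranging over $\QQ$--algebras.

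Call a component of a cobordism \emph{isolated} if it has neither incoming nor outgoing boundary. Such components act by scalars. We use the decoration $(-)^\circ_w$ for the summand spanned by the cobordisms $S$ with no isolated component and with $\chi(S)=w+m_2$, where $y=(n_2,m_2)$. Our main result is the following.

\begin{Th}[see Theorem~\ref{main} and Corollary~\ref{moduli}]\label{B}
For all $x,y$ and $w$, the action of formal operations is an isomorphism of chain complexes over $\Z$
$$\Nat_\OO(x,y)^\circ_w\xrightarrow{\ \cong\ }\NN_{\OO,w}(x,y).$$
Consequently $\NN_{\OO,w}(x,y)\simeq\OC(x,y)^\circ_w$.
\end{Th}

Thus every stable operation on open field theories is formal, already at the chain level, and the integral homology of moduli space can be recovered from the Hochschild complexes of actual algebras. Costello \cite[1.3]{Cos} asked for a characterization of the chains on moduli space in terms of Hochschild complexes. Wahl gave one using non-monoidal functors, and Theorem~\ref{B} gives one using the field theories alone. For Frobenius algebras we prove the rational analogue.

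\begin{Th}[see Theorem~\ref{main} and Corollary~\ref{moduli}]\label{C}
The complex $\NN^\QQ_{H_0(\OO),w}(x,y)$ is isomorphic to $\Nat_{H_0(\OO)\ot\QQ}(x,y)^\circ_w$, and hence quasi-isomorphic to $\SD(x,y)^\circ_w\ot\QQ$.
\end{Th}

In \cite[Sec.~4]{W}, two infinite families of classes of Sullivan diagrams are shown to be non-zero by letting them act on a Frobenius algebra. Over a suitable ground ring, this method detects everything.

\begin{Th}[see Theorem~\ref{detect}]\label{D}
Every non-zero rational homology class of $\OC(x,y)$ without isolated components acts non-trivially on $H_*(C^x(A))$ for some $\OO$--algebra $A$ over a commutative dg-algebra. The same holds for $\SD(x,y)$, with $A$ an ungraded symmetric Frobenius algebra over a finitely generated commutative $\QQ$--algebra.
\end{Th}

The passage from orthogonal invariants to graphs, on which Theorems~\ref{B}--\ref{D} rest, is due to Kontsevich \cite{Kon}. See \cite{HL} for cyclic $\Ai$--algebras and \cite{CKV} for graphs with leaves; the first half of Theorem~\ref{D} is a close relative of those results. They concern universal non-unital algebras in the limit of large rank. The work needed here is to treat unital algebras of every rank, with odd generators and differentials, where the structure group is not reductive and no bound on the complexity of an operation is given in advance. We do not know whether Theorem~\ref{B} survives when ground rings with torsion are allowed, nor whether Theorems~\ref{C} and~\ref{D} hold integrally. As in \cite{W}, naturality is always meant strictly.

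\medskip

Section~\ref{conv} lists what we use from \cite{W,WW}, and Section~\ref{opsec} proves Theorem~\ref{A}. Section~\ref{basesec} defines stable operations and constructs a family of universal algebras. Section~\ref{compsec} uses these algebras to prove Theorems~\ref{B} and~\ref{C}, with the help of a lemma on invariants that is postponed to Appendix~A. Section~\ref{nontriv} contains Theorem~\ref{D} and the vanishing result over fields.

\setcounter{section}{-1}
\section{Formal operations and graphs; notations and conventions}\label{conv}

Complexes are homologically graded and may be unbounded. Maps act on the left, with differential $D\theta=d\theta-(-1)^{|\theta|}\theta d$; this differs from \cite{W} only by Koszul signs. We write $C(A)=\bigoplus_{j\ge1}A^{\ot j}[j-1]$ for the Hochschild complex. When $A$ has a unit, $\bC(A)$ is the reduced complex, a quasi-isomorphic quotient. Throughout, $x=(n_1,m_1)$ and $y=(n_2,m_2)$. The tuples $\uj$ and $\uk$ consist of $n_1$ and $n_2$ positive integers, with sums $j$ and $k$.

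By \cite[Thm.~2.1]{W},
\begin{equation}\label{formal}
\Nat_\e(x,y)\cong\prod_{\uj}\bigoplus_{\uk}\e(j+m_1,k+m_2)[k-j+n_1-n_2].
\end{equation}
The $(\uj,\uk)$--component acts as a map $A^{\ot j+m_1}\to A^{\ot k+m_2}$. The differential is the sum of that of $\e$, a Hochschild part, and a coHochschild part which strictly increases $j$. Over other ground rings we use the same model.

The complex $\OO(a,b)$ is spanned by oriented fat graphs with $a+b$ labeled leaves and vertices of valence at least $3$. It includes the degenerate graphs consisting of a singly or doubly labeled leaf. The complex $\OC(x,y)$ is spanned by oriented black and white graphs \cite[Sec.~2]{WW}. These have $n_2$ labeled white vertices, each with a start half-edge that may be an unlabeled leaf, and $n_1+m_1+m_2$ labeled leaves, of which the first $n_1$ are alone in their boundary cycles. The differential blows up vertices. The complex is a direct sum of finitely generated complexes $\OC_S$, one for each type $S$ of cobordism in which every component has incoming or free boundary, and $\OC_S$ computes the homology of the moduli space of $S$. A graph without isolated components has no automorphisms. The complex $\SD$ is the quotient of $\OC$ by the graphs with a black vertex of valence at least $4$ and their boundaries.

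We write $\GG_\e$ for $\OC$ if $\e=\OO$, and for $\SD$ if $\e=H_0(\OO)$. It restricts to $\e$ when $n_1=n_2=0$. Let $\Nat'_\e$ be the quotient of \eqref{formal} obtained by reducing the outgoing Hochschild complexes. By \cite[Thms.~3.1 and~3.8, and the proof of Thm.~2.1]{W}, there are quasi-isomorphisms
\begin{equation}\label{zigzag}
\GG_\e(x,y)\xrightarrow{\ J\ }\Nat'_\e(x,y)\longleftarrow\Nat_\e(x,y).
\end{equation}
The $\uj$--component of $J(G)$ is obtained by placing $j_i$ incoming leaves along the $i$th incoming boundary cycle. For $\uj=(1,\dots,1)$ it is the graph $G$ itself.

Let $\e(a,b)^\circ_w$ be the span of the graphs $\Gamma$ that have a labeled leaf in each component and whose surface satisfies $\chi(\Gamma)-b=w$. It is a finitely generated free abelian group. Replacing $\e$ by $\e^\circ_w$ in \eqref{formal} defines $\Nat_\e(x,y)^\circ_w$, and similarly for $\Nat'_\e$. Gluing in white vertices along $k$ leaves lowers the Euler characteristic by $k$, so this agrees with the decoration used in the introduction. Composing with morphisms of $\Ai$, or adding an outgoing unit, changes neither $w$ nor the isolated components. Hence the decorated complexes form a direct summand of the whole diagram \eqref{zigzag}.

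\section{Natural operations for algebras over an operad}\label{opsec}

In this section we work over an arbitrary commutative ring $K$. We first compute the natural maps from tensor powers to Schur functors, and then deduce Theorem~\ref{A} by a filtration argument. For functors $F,G$ with values in chain complexes, $\Hom(F,G)$ is the complex of $K$--linear maps of any degree that are natural for the morphisms of the source category. Morphisms of complexes are chain maps of degree $0$.

\subsection{Schur functors}
A sequence $M$ of complexes $M(n)$ with $\Sigma_n$--actions defines a functor $F_M(X)=\bigoplus_{n\ge0}M(n)\ot_{\Sigma_n}X^{\ot n}$.

\begin{lem}\label{onevar}
The canonical map $M(1)\to\Hom(\mathrm{id},F_M)$ is a chain homotopy equivalence, with inverse and homotopies natural in $M$.
\end{lem}

\begin{proof}
Write $\Hom(\mathrm{id},F_M)=N_0\oplus N_1\oplus N_{\ge2}$ according to the value of $n$. Naturality for $X\to0$ gives $N_0=0$. Let $D^p$ be the complex with basis $v$ in degree $p$ and $v'=dv$. Elements of $X_p$ correspond to chain maps $D^p\to X$, so a natural map $\theta$ is determined in degree $p$ by $\theta(v)\in F_M(D^p)$.

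An element of $N_1$ is therefore given by $\theta(v)=a_{|v|}\ot v+b_{|v|}\ot dv$, for arbitrary sequences $(a_p),(b_p)$ in $M(1)$. We have
$$(D\theta)(v)=da_p\ot v+\big(db_p+(-1)^{|\theta|}(a_p-a_{p-1})\big)\ot dv,\qquad p=|v|.$$
So $N_1$ is the mapping fiber of the difference operator on $\prod_{p\in\Z}M(1)$. This operator has kernel $M(1)$, and partial sums starting from $p=0$ define a natural section of it. Thus $M(1)\to N_1$ is a natural homotopy equivalence.

Now let $\theta\in N_{\ge2}$ and write $t(v,v')=\theta(v)\in F_M(D^p)$. The graded module $F_M(X)$ depends only on the graded module $X$, so we may substitute any elements of degrees $p$ and $p-1$ for $v$ and $v'$. Additivity of $\theta$ on $D^p\oplus D^p$ reads $t(v+z,v'+z')=t(v,v')+t(z,z')$. Setting $v'=0$ and $z=0$ gives
\begin{equation}\label{nomixed}
t(v,z')=t(v,0)+t(0,z'),
\end{equation}
and both terms are linear in their variable. Hence $\theta=\theta^0+\theta^1\circ d$ for unique $\theta^0,\theta^1\in L$, where $L\subset N_{\ge2}$ consists of the maps that are natural for all maps of graded modules.

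Write the differential of $F_M(X)$ as $d_M+\partial$, with $\partial$ induced by $X$. If $\theta\in L$, then $\partial\theta\in N_{\ge2}$, and its value on $v\in D^p$ is a sum of tensors containing both $v$ and $v'$. By \eqref{nomixed} it vanishes. Therefore
$$D\theta=d_M\theta-(-1)^{|\theta|}\theta\circ d,\qquad D(\theta\circ d)=(d_M\theta)\circ d .$$
So $N_{\ge2}$ is, up to sign and shift, the cone of the identity of $(L,d_M)$. It is naturally contractible.
\end{proof}

\begin{lem}\label{manyvar}
For each $a\ge0$, the canonical map $M(a)\to\Hom((-)^{\ot a},F_M)$ is an injective chain homotopy equivalence.
\end{lem}

\begin{proof}
Direct sum is left adjoint to the diagonal, so the target is the complex of maps $X_1\ot\cdots\ot X_a\to F_M(X_1\oplus\cdots\oplus X_a)$ natural in all $a$ variables. This is the complex of maps
$$X_1\ot\cdots\ot X_{a-1}\longrightarrow\Hom\big(\mathrm{id},F_M(X_1\oplus\cdots\oplus X_{a-1}\oplus-)\big)$$
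natural in the first $a-1$ variables. The last functor is a Schur functor whose coefficients depend functorially on $X_1,\dots,X_{a-1}$. By the naturality in Lemma~\ref{onevar}, we may replace the right hand side by the coefficient in arity one. That coefficient is the Schur functor of the sequence $M(-+1)$, evaluated on $X_1\oplus\cdots\oplus X_{a-1}$. Repeating the argument, we arrive at $M(a)$. Injectivity is seen by taking every $X_i=K$.
\end{proof}

\subsection{The Hochschild complex}

\begin{thm}\label{operad}
Let $\pp$ be a dg-operad over $K$ with a map from the $\Ai$--operad, and let $\e$ be its prop. Then $r\colon\Nat_\e(x,y)\to\Nat^\ot_\e(x,y)$ is an injective quasi-isomorphism.
\end{thm}

\begin{proof}
Let $U$ be the forgetful functor on $\pp$--algebras and $\pp(-)$ its left adjoint. Since $\pp(X)^{\ot b}=\bigoplus_n\e(n,b)\ot_{\Sigma_n}X^{\ot n}$, we have $C^y(\pp(X))=F_M(X)$, where $M(n)=\bigoplus_{\uk}\e(n,k+m_2)[k-n_2]$ carries the Hochschild differential. The adjunction gives $\Hom(U^{\ot a},C^y)\cong\Hom((-)^{\ot a},F_M)$. By Lemma~\ref{manyvar}, the map $M(a)\to\Hom(U^{\ot a},C^y)$ is an injective quasi-isomorphism.

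As a map of graded modules, $r$ is the product of these maps,
$$\prod_{\uj}M(j+m_1)[n_1-j]\longrightarrow\prod_{\uj}\Hom(U^{\ot j+m_1},C^y)[n_1-j],$$
so it is injective. Filter both sides by the subcomplexes $F^s$ of factors with $j\ge s$. The filtration is complete and $F^0$ is everything. The coHochschild differential vanishes on $F^s/F^{s+1}$, so the cone of $r$ has acyclic filtration quotients. A cycle of the cone lying in $F^s$ is thus, modulo $F^{s+1}$, the boundary of an element of $F^s$. Iterating and summing shows that it is a boundary.
\end{proof}

The computations of \cite[Thm.~3.7]{W} and \cite{Kla} therefore describe all natural operations on unital $\Ai$--algebras and on commutative dg-algebras. In the first case we obtain the following.

\begin{cor}
The homology of the category of natural operations on the Hochschild complex of unital $\Ai$--algebras over $\Z$ is generated, as a symmetric monoidal category, by the unit, the product, the inclusion $A\to C(A)$ and Connes' operator $B$.
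\end{cor}

\section{Field theories over a varying base}\label{basesec}

From now on $\e$ is $\OO$ or $H_0(\OO)$. In this section we define stable operations and construct universal algebras. We then show that every algebra can be reached from these, and that they distinguish graphs.

\subsection{Stable operations}
A \emph{base ring} is a graded-commutative dg-ring $R$ that is torsion-free as an abelian group. It is \emph{rational} if it is a $\QQ$--algebra. Tensor products and Hochschild complexes are now taken over $R$.

A \emph{quadratic module} is a dg-module, finitely generated and projective as a graded module, with a perfect symmetric pairing that is a chain map of degree $0$. We write $\gamma$ for its copairing. A \emph{cyclic algebra} is a quadratic module with an $R$--linear $\Ai$--structure such that the tensors
$$T_k(a_1,\dots,a_k)=\langle m_{k-1}(a_1,\dots,a_{k-1}),a_k\rangle,\qquad k\ge3,$$
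are cyclically invariant, with the usual signs. It is \emph{strict} if $T_k=0$ for $k\ge4$. An $\OO$--algebra over $R$ is a cyclic algebra with a strict unit, and an $H_0(\OO)$--algebra is a strict such. A graph $\Gamma$ acts by the tensor $\Gamma_A$ obtained by placing $T_k$ at each $k$--valent vertex and contracting along the edges with $\gamma$ (see \cite{Kon,Cos,WW}). Graphs other than the singly labeled leaf, which gives the unit or the trace, can be evaluated on non-unital cyclic algebras too.

The product $A\times B$ carries the orthogonal sum of the pairings. The inclusion $i\colon A\to A\times B$ and the projection $p\colon A\times B\to A$ induce chain maps on unreduced Hochschild complexes. For an invertible cycle $t\in R_0$, let $A^t$ be $A$ with the same products and with the pairing multiplied by $t$.

\begin{Def}
A \emph{stable operation} from $x$ to $y$ assigns to each $\e$--algebra $A$ over a base ring $R$ an $R$--linear map $\nu_A\colon C^x(A)\to C^y(A)$, of a fixed degree, such that
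\begin{enumerate}
\item[(i)] for every map of base rings $R\to R'$, every isomorphism of algebras $R'\ot_RA\cong A'$ carries $R'\ot\nu_A$ to $\nu_{A'}$;
\item[(ii)] $\nu_A=p\circ\nu_{A\times B}\circ i$ for all $A$ and $B$.
\end{enumerate}
It has \emph{weight} $w$ if $\nu_{A^t}=t^w\nu_A$ for all $A$ and $t$. The stable operations of weight $w$ form a chain complex $\NN_{\e,w}(x,y)$. Using only rational base rings defines $\NN^\QQ_{\e,w}(x,y)$.
\end{Def}

\begin{lem}\label{weights}
Every stable operation is uniquely a sum $\sum_w\nu_w$ of stable operations of weight $w$, with only finitely many terms non-zero on any given chain.
\end{lem}

\begin{proof}
Write the value of $\nu$ on the algebra $(R[t^{\pm1}]\ot_RA)^t$ as $\sum_wt^w(\nu_w)_A$. The coefficients inherit (i) and (ii). The substitution $t\mapsto st$ shows that $\nu_w$ has weight $w$, and $t\mapsto1$ shows that the sum is $\nu$. Any such decomposition is recovered by this formula.
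\end{proof}

A graph $\Gamma\in\e(a,b)^\circ_w$ satisfies (i). It satisfies (ii) because the tensors of $A\times B$ are block diagonal and each component of $\Gamma$ has a leaf. It has weight $w$ because $T_k$ scales by $t$ and $\gamma$ by $t^{-1}$. We thus have a chain map
$$r\colon\Nat_\e(x,y)^\circ_w\longrightarrow\NN_{\e,w}(x,y),$$
and similarly over $\QQ$.

\subsection{Universal algebras}
We use the standard way of adjoining a unit to a cyclic algebra $P$. Put $P^+=R\one\oplus P\oplus R\one^*$, where $\one$ and $\one^*$ are cycles of degree $0$ orthogonal to $P$, with $\langle\one,\one^*\rangle=1$ and $\langle\one,\one\rangle=\langle\one^*,\one^*\rangle=0$. The tensors $T_k$ are unchanged on $P$. The only further non-zero values are those that make $\one$ a strict unit, namely $T_3(\one,a,b)=\langle a,b\rangle$ and its cyclic permutations. Explicitly, the product of $a,b\in P$ becomes $m_2(a,b)+\langle a,b\rangle\one^*$, and $\one^*$ annihilates $P$ and itself. The $\one^*$--component of the $\Ai$--relations is the cyclic invariance of the $T_k$. So $P^+$ is an $\OO$--algebra, and it is strict if $P$ is.

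\begin{lem}\label{factor}
Let $A$ be an $\e$--algebra with unit $u$, let $M$ be a quadratic module with zero products, and put $P=A\oplus M$. Then $A$ is a direct factor of $P^+$. The projection $P^+\to A$ is the identity on $A$, kills $M$ and $\one^*$, and sends $\one$ to $u$.
\end{lem}

\begin{proof}
Define $\phi(a)=a+\langle a,u\rangle\one^*$. This is an isometric chain map. It commutes with $m_2$ because $\langle m_2(a,b),u\rangle=\langle a,b\rangle$, and with $m_k$ for $k\ge3$ because $T_{k+1}$ vanishes when an argument is $u$. The orthogonal complement $B$ of its image is spanned by $M$, $\one^*$ and $\one-\phi(u)$. Each of these annihilates $\phi(A)$ under $m_2$, and is annihilated by all higher products. Moreover $B$ is closed under $m_2$ and has unit $\one-\phi(u)$. So $P^+=\phi(A)\times B$, and the projection is as stated.
\end{proof}

Let $W$ be a finite-dimensional graded $\QQ$--vector space with a perfect symmetric pairing of degree $0$. Put $\sdim W=\dim W_{\rm even}-\dim W_{\rm odd}$, and let $\osp(W)$ be the graded Lie algebra of skew-adjoint endomorphisms of $W$. Let $R_W$ be the free graded-commutative $\QQ$--algebra on the coefficients of cyclically invariant tensors $T_k$ on $W$, for $k\ge3$. The $\Ai$--relations express $dT_k$ as the sum over the blow-ups of a $k$--valent vertex, and this defines a differential on $R_W$. (It is the Chevalley--Eilenberg algebra of the Lie algebra of cyclic words in \cite{Kon}.) When $\e=H_0(\OO)$, we divide further by the dg-ideal generated by the coefficients of the $T_k$ with $k\ge4$.

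By construction, maps from $R_W$ to a rational base ring $R$ classify the cyclic algebra structures on the quadratic module $R\ot W$, or the strict ones when $\e=H_0(\OO)$. We obtain an $\e$--algebra
$$A_W=(R_W\ot W)^+.$$
Give the coefficients of $T_k$ \emph{size} $k-2$. The differential preserves size, so $R_W$ is graded by size in both cases.

For a module $U$, let $H(U)=U\oplus U^\vee$ with the hyperbolic pairing.

\begin{lem}\label{trivialize}
Let $A$ be a quadratic module over a rational base ring $R$. There is a finite-dimensional graded vector space $U_0$ with the following property. For every $N\ge1$ and every finite-dimensional graded $U\supset U_0^{\oplus N}$, there are a quadratic module $M$ and a map of base rings $R\to R'$, split injective on graded $R$--modules, such that
$$R'\ot_R(A^{\oplus N}\oplus M)\cong R'\ot H(U)$$
as quadratic modules. Here the right hand side has the differential of $R'$.
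\end{lem}

\begin{proof}
Choose a surjection of dg-modules $R\ot U_0\to A$, where $U_0$ is a finite sum of complexes $D^p$, and let $L$ be its kernel. It splits as a map of graded modules. Let $A^-$ be $A$ with the opposite pairing, so that $A\oplus A^-\cong H(A)$. If we disregard differentials, then
$$A\oplus A^-\oplus H(L)\cong H(A\oplus L)\cong R\ot H(U_0).$$
Take $N$ copies and add a constant hyperbolic summand. This gives a quadratic module $M$ and an isometry of graded modules $P=A^{\oplus N}\oplus M\cong R\ot W$, with $W=H(U)$. Under it $d_P=d_R\ot1+\xi$, where $\xi\in R\ot\osp(W)$ has degree $-1$ and $d\xi+\xi^2=0$.

Let $R'$ be obtained from $R$ by adjoining the entries of a generic degree $0$ endomorphism $g$ of $W$, subject to $g^\dagger g=gg^\dagger=1$. Extend the differential by $dg=-\xi g$. This preserves the ideal of relations because $\xi$ is skew-adjoint, and $d^2g=-(d\xi+\xi^2)g=0$. Setting $g=1$ is a retraction of graded $R$--algebras. For $v\in W$ we have $d_P(gv)=(dg+\xi g)v=0$. So $g$ is the required isomorphism.
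\end{proof}

\subsection{Evaluating graphs}\label{evalsec}
Write $0$ for the object $(0,0)$. The action of graphs on an $\e$--algebra $A$ gives a chain map $\ev_A\colon\GG_\e(0,y)\to\bC^y(A)$. The half-edges at a white vertex, read from the start half-edge, give the tensor factors of a Hochschild chain, and an unlabeled start leaf gives the unit.

\begin{prop}\label{split}
Let $X\subset\GG_\e(0,y)\ot\QQ$ be the summand given by finitely many cobordism types without isolated components. Let $W=\QQ^I$, in degree $0$, with orthonormal basis $(e_i)_{i\in I}$. If $I$ is large enough, then $\ev\colon X\to\bC^y(A_W)$ has a left inverse that is a chain map.
\end{prop}

\begin{proof}
We first take $\e=\OO$. Let $E(G)$ be the set of edges of a graph $G$. We include the edges ending at labeled leaves and the doubly labeled leaves, but not the leaves that carry a unit. Choose $I$ with $|I|\ge|E(G)|$ for all graphs $G$ in $X$.

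The span of $\one^*$ is an ideal of $A_W$. Let $Y$ be the quotient of $\bC^y(A_W)$ in which $\one^*$ is set to zero. The free generators of $R_W$ are the non-zero coefficients $T_k(e_{i_1},\dots,e_{i_k})$, taken up to rotation. So $Y$ has a $\QQ$--basis, up to sign, of monomials in these coefficients multiplied by tensors in the $e_i$ and $\one$. The letter $\one$ occurs only at the start of a Hochschild chain or as an open output.

A graph $G$ and a function $f\colon E(G)\to I$ determine an element $[G,f]\in Y$: put $e_{f(e)}$ at both ends of each edge $e$, and read off the coefficient at each black vertex and the tensor at the outputs. We claim that in $Y$
\begin{equation}\label{statesum}
\ev(G)=\sum_{f\colon E(G)\to I}[G,f].
\end{equation}
Indeed, the copairing is $\sum_ie_i\ot e_i+\one\ot\one^*+\one^*\ot\one$, so in any term of $\ev(G)$ the ends of edges carry equally many $\one$'s and $\one^*$'s. In a term that survives in $Y$, no output carries $\one^*$. A black vertex that sees one of these two letters has the form $T_3(\one,e_i,e_i)$ or $T_3(\one,\one,\one^*)$, and so sees more $\one$'s than $\one^*$'s. Hence no edge carries either letter, which proves \eqref{statesum}.

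Call a basis element \emph{simple} if each index of $I$ occurs in it exactly twice or not at all. Joining equal indices shows that a simple element is $\pm[G,f]$ with $f$ injective, for a pair $(G,f)$ that is unique up to isomorphism. Conversely, suppose that $f$ is injective and that $G$ has no isolated component. Then no vertex carries a periodic word and no two black vertices carry the same cyclic word, as either would produce an isolated component. So $[G,f]$ is a basis element up to sign. As $G$ has no automorphisms, different injective $f$ give different basis elements. Define $\pi\colon Y\to X$ by
$$\pi[G,f]=\frac{(|I|-|E(G)|)!}{|I|!}\,G\qquad\text{for $G$ in $X$ and $f$ injective,}$$
and by zero on all other basis elements. Then $\pi\circ\ev=\mathrm{id}$ by \eqref{statesum}.

We check that $\pi$ is a chain map. Each term of the differential of $Y$ is of one of two kinds. It either blows up a black or white vertex, inserting two copies of an index that is summed over $I$, or it multiplies an initial $\one$ into a neighboring factor. These are the two kinds of terms in the differential of graphs. The signs agree, because they do not depend on the indices and $\ev$ is a chain map. An index that occurs an odd number of times, or more than twice, still does so after applying $d$. Also $d$ preserves the cobordism type. So the basis elements killed by $\pi$ span a subcomplex.

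It remains to consider $[G,f]$ with $G$ in $X$ and $f$ injective. Terms of the second kind change neither $E(G)$ nor $f$. A blow-up $G'$ has one more edge, and exactly $|I|-|E(G)|$ values of the new index give a simple element. This number is the ratio between the coefficients defining $\pi$ on $G$ and on $G'$. Hence $\pi d=d\pi$.

For $\e=H_0(\OO)$, we divide $Y$ by the span of the elements $Tz$ and $(dT)z=d(Tz)\mp T\,dz$, where $z\in Y$ and $T$ is a coefficient of some $T_k$ with $k\ge4$. The map $\pi$ sends these to combinations of graphs with a black vertex of valence at least $4$ and boundaries of such graphs. It therefore descends to a left inverse with values in $\SD\ot\QQ$.
\end{proof}

\section{Two computations of the stable operations}\label{compsec}

We now prove Theorems~\ref{B} and~\ref{C}. The main step treats operations without inputs and without Hochschild outputs, that is, natural elements of $A^{\ot m}$. The general case then follows by duality.

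\subsection{Natural tensors}

\begin{prop}\label{tensors}
For each $\nu\in\NN^\QQ_{\e,w}(0,(0,m))$ there is a unique $G\in\e(0,m)^\circ_w\ot\QQ$ such that $\nu_A=G_A$ for all $\e$--algebras $A$ over rational base rings.
\end{prop}

\begin{proof}
Put $\ell=\max(0,-6w)$ and let $W=H(U)$ with $\sdim W>\ell+1$. We study
$$\nu_{A_W}\in R_W\ot(\QQ\one\oplus W\oplus\QQ\one^*)^{\ot m}.$$

\smallskip\noindent\emph{Step 1: a bound that does not depend on $W$.}
Let $s$ be the automorphism of $R_W$ that multiplies elements of size $\sigma$ by $2^{-\sigma}$. The base change of $A_W$ along $s$ is isomorphic to the rescaled algebra $(A_W)^t$ with $t=4$, by the map
$$\one\mapsto\one,\qquad v\mapsto v/2\ \ (v\in W),\qquad\one^*\mapsto\one^*/4.$$
Consider the part of $\nu_{A_W}$ of size $\sigma$ having $a$ specified factors in $W$, $b$ specified factors equal to $\one^*$, and the others equal to $\one$. By (i) and the definition of weight, this part vanishes unless
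\begin{equation}\label{size}
\sigma+a+2b=-2w.
\end{equation}
A monomial of size $\sigma$ in $R_W$ has at most $3\sigma$ indices. So each part lies in a quotient of a finite sum of tensor powers $W^{\ot k}$ with $k\le3\sigma+a\le\ell$.

\smallskip\noindent\emph{Step 2: each part is a combination of graphs.}
Let $Z\in\osp(W)$ be homogeneous, and adjoin to $R_W$ a cycle $\epsilon$ of degree $-|Z|$ with $\epsilon^2=0$. The isometry $1+\epsilon Z$ carries the universal algebra structure to another one, classified by a map $R_W\to R_W[\epsilon]$. Applying (i) and taking the coefficient of $\epsilon$ shows that $Z$ annihilates $\nu_{A_W}$.

By Lemma~\ref{casimir}, each part is therefore a linear combination of complete contractions of indices by $\gamma$. Such a contraction is the value on $R_W\ot W$ of a fat graph $\Gamma$ with $a$ leaves, no circle components, and $\sum_v(|v|-2)=\sigma$. The graph may have isolated components, but at most $\sigma\le\ell$ of them. We fix such an expression for $\nu_{A_W}$.

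Let $G(W)$ be the sum of those terms in which $b=0$ and $\Gamma$ has no isolated component, with a singly labeled leaf in place of each factor $\one$. We have $\chi(\Gamma)=(a-\sigma)/2$. After adding the $m-a$ discs, $\chi-m$ equals $-(a+\sigma)/2$, which is $w$ by \eqref{size}. So $G(W)\in\e(0,m)^\circ_w\ot\QQ$.

\smallskip\noindent\emph{Step 3: passing to an arbitrary algebra.}
Let $A$ be an $\e$--algebra over a rational base ring $R$. Suppose that $U\supset U_0^{\oplus\ell+1}$, with $U_0$ as in Lemma~\ref{trivialize}. For $1\le N\le\ell+1$, that lemma provides a module $M$. Consider the cyclic algebra $P=A^{\times N}\oplus M$, with zero products on $M$. After the base change $R\to R'$, the algebra $P^+$ is a base change of $A_W$. Since $R\to R'$ is split injective, the expression fixed in Step~2, evaluated on $P$, computes $\nu_{P^+}$.

By Lemma~\ref{factor}, the first copy of $A$ is a direct factor of $P^+$. By (ii), projecting onto it gives $\nu_A$. The projection kills the terms with $b>0$ and sends $\one$ to the unit. It sends a connected graph with leaves, evaluated on $P$, to the same graph evaluated on $A$. An isolated component $\Gamma$ has a vertex, so $\Gamma_P=N\,\Gamma_A$. Hence
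$$\nu_A=\sum_{c=0}^{\ell}N^cz_c\qquad\text{for }N=1,\dots,\ell+1,$$
where $z_c\in A^{\ot m}$ collects the terms with $c$ isolated components and does not depend on $N$. A polynomial of degree at most $\ell$ that takes the same value at $\ell+1$ points is constant. So $\nu_A=z_0=G(W)_A$.

\smallskip\noindent\emph{Step 4: independence of $W$.}
By Proposition~\ref{split}, there is an algebra $A_0$ on which $\e(0,m)^\circ_w\ot\QQ$ evaluates injectively. This gives uniqueness. For any $A$, we can choose $U$ large enough for Step~3 to apply to both $A$ and $A_0$. Then $G(W)$ is the unique element $G$ with $G_{A_0}=\nu_{A_0}$, and $\nu_A=G_A$.
\end{proof}

\begin{lem}\label{integral}
For each $\nu\in\NN_{\OO,w}(0,(0,m))$ there is a unique $G\in\OO(0,m)^\circ_w$ such that $\nu_A=G_A$ for all $\OO$--algebras $A$ over base rings.
\end{lem}

\begin{proof}
Restricting to rational base rings gives $G=\sum c_\Gamma\Gamma$ with $c_\Gamma\in\QQ$. For any $A$, the module $A^{\ot m}$ is projective over a torsion-free ring, so it embeds in its rationalization. There $\nu_A=G_A$ by (i). Since $\OO(0,m)^\circ_w$ is free, it remains to show that each $c_\Gamma$ is an integer.

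Take $W=\QQ^I$ with $I$ large, and let $R\subset R_W$ be the subring generated by the coefficients $T_k(e_{i_1},\dots,e_{i_k})$. It is a base ring, and the monomials in these coefficients give a $\Z$--basis. The algebra $A=(R\ot\Z^I)^+$ has rationalization $A_W$. By \eqref{statesum}, for $f$ injective the coefficient of the basis element $[\Gamma,f]$ in $\nu_A$ is $c_\Gamma$. This coefficient is an integer because $\nu_A\in A^{\ot m}$.
\end{proof}

\subsection{Operations on the Hochschild complex}

\begin{thm}\label{main}
For all $x,y$ and $w$, the maps
$$\Nat_\OO(x,y)^\circ_w\longrightarrow\NN_{\OO,w}(x,y)\qquad\text{and}\qquad\Nat_{\e\ot\QQ}(x,y)^\circ_w\longrightarrow\NN^\QQ_{\e,w}(x,y)$$
are isomorphisms of chain complexes, the second for both $\e=\OO$ and $\e=H_0(\OO)$.
\end{thm}

\begin{proof}
Let $\nu$ be a stable operation of weight $w$ and degree $q$. Each component $\nu_{\uj,\uk}\colon A^{\ot a}\to A^{\ot b}$, where $a=j+m_1$ and $b=k+m_2$, satisfies (i) and (ii) and has weight $w$. Composing with $a$ copairings turns it into a natural element of $A^{\ot a+b}$ of weight $w-a$. This element satisfies (ii) because $(p\ot1)\gamma_{A\times B}=(1\ot i)\gamma_A$. On graphs, the same construction is an isomorphism $\e(a,b)^\circ_w\cong\e(0,a+b)^\circ_{w-a}$.

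By Lemma~\ref{integral} or Proposition~\ref{tensors}, the map $\nu_{\uj,\uk}$ is the action of a unique element $G_{\uj,\uk}$ of $\OO(a,b)^\circ_w$, respectively of $\e(a,b)^\circ_w\ot\QQ$. This element has degree $q+j-k-n_1+n_2$. Graphs have non-negative degree, so for each $\uj$ only finitely many $G_{\uj,\uk}$ are non-zero. They therefore define an element of \eqref{formal}, and it is the unique preimage of $\nu$.
\end{proof}

\begin{cor}\label{moduli}
There are zigzags of quasi-isomorphisms
$$\NN_{\OO,w}(x,y)\simeq\OC(x,y)^\circ_w\qquad\text{and}\qquad\NN^\QQ_{\e,w}(x,y)\simeq\GG_\e(x,y)^\circ_w\ot\QQ.$$
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{main} and the decorated summand of \eqref{zigzag}. For the second we must change coefficients inside a product. In each degree, the decorated complexes in \eqref{zigzag} are countable products of finitely generated free abelian groups. Each component of a differential, or of one of the two maps, depends on only finitely many factors. So the cone of either map is $\Hom(Q,\Z)$ for a complex $Q$ of free abelian groups, and its rational version is $\Hom(Q,\QQ)$. The first of these is acyclic, so $\Hom(H_*Q,\Z)$ and $\operatorname{Ext}(H_*Q,\Z)$ vanish. This forces $H_*Q=0$ (see \cite[Prop.~3F.12]{Hat}), and so the second is acyclic too.
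\end{proof}

\section{Trivial and non-trivial operations in homology}\label{nontriv}

The previous section concerns the homology of a complex of operations. Here we ask the finer question of whether a class acts non-trivially on the homology of a single algebra. The answer depends on the ground rings that are allowed.

\begin{thm}\label{detect}
Let $\alpha\ne0$ be a class in $H_*(\GG_\e(x,y);\QQ)$ supported on cobordisms without isolated components. For $W=\QQ^I$ with $I$ large, $\alpha$ induces a non-zero map
$$H_*(\bC^x(A_W))\longrightarrow H_*(\bC^y(A_W)).$$
If $\e=H_0(\OO)$, then $R_W$ is a finitely generated commutative $\QQ$--algebra, and $R_W$ and $A_W$ are concentrated in degree $0$.
\end{thm}

\begin{proof}
Put $a=n_1+m_1$. Reading all labeled leaves as outgoing intervals makes $\GG_\e(x,y)$ a sum of components of $\GG_\e(0,(n_2,m_2+a))$. Let $z$ be a cycle representing $\alpha$. By Proposition~\ref{split}, $\ev(z)\in\bC^y(A_W)\ot A_W^{\ot a}$ is not a boundary.

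As a dg-module, $A_W=R_W\ot V$ with $V=\QQ\one\oplus W\oplus\QQ\one^*$. Each $v\in V^{\ot a}$ is a cycle of $\bC^x(A_W)$, made of Hochschild chains of length one. By the description of $J$ for $\uj=(1,\dots,1)$, we have $\ev(z)=\sum_vz(v)\ot v^\vee$, where $v$ runs over a basis of $V^{\ot a}$ and $v^\vee$ is the dual basis. So some $z(v)$ is not a boundary.

For $\e=H_0(\OO)$, the ring $R_W$ is generated by the finitely many coefficients of $T_3$, which have degree $0$.
\end{proof}

The next result shows that one cannot take the ground ring to be a field when $\e=\OO$. It is in the spirit of the vanishing theorems of Tamanoi \cite{Tam} for string topology and of Wahl--Westerland \cite{WW} for strict algebras. It applies to all open field theories and does not use homological stability.

\begin{prop}\label{vanish}
Let $K$ be a field. Let $S$ be a connected cobordism from $p\ge1$ circles to $q$ circles with no other boundary, and let $S'$ be obtained from $S$ by adding $2p+2q$ free boundary circles. There is an injection $H_*(\OC_S;K)\to H_*(\OC_{S'};K)$ whose image in positive degrees acts by zero on the Hochschild homology of every $\OO$--algebra over $K$.
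\end{prop}

\begin{proof}
Composition in $\OC$ corresponds to gluing of surfaces (\cite{Ega}, see \cite[Sec.~3.1]{W}). Let $c\in H_0(\OC)$ be the cylinder with one free boundary circle added, and consider
$$\alpha\longmapsto(c^2)^{\ot q}\circ\alpha\circ(c^2)^{\ot p}.$$
This map is induced by a homomorphism of mapping class groups. Filling in the free circles gives a left inverse, so the map is injective.

We have $c=\iota^*\iota$, where $\iota$ is the annulus from a circle to an interval and $\iota^*$ is its reverse. Thus $c^2=\iota^*\tau\iota$, where $\tau=\iota\iota^*$ is the annulus with an interval on each boundary. For an $\OO$--algebra $A$ over $K$, the homology $H=H_*(A)$ is a finite-dimensional graded symmetric Frobenius algebra. The class $\tau$ acts on it by $\tau(a)=\sum_i\pm e_iae^i$, for dual bases $(e_i)$ and $(e^i)$. So $\langle\tau(a),b\rangle$ is, up to sign, the supertrace of the operator $z\mapsto\pm azb$ on $H$.

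If $a$ has non-zero degree, then $a$ is nilpotent, hence so is this operator, and $\tau(a)=0$. Therefore $c^2$ vanishes on $HH_i(A)$ for all $i\ne0$. For $\alpha$ of positive degree, the composite above is then zero for degree reasons.
\end{proof}

For $p=q=1$, this already gives a copy of the positive degree homology of the mapping class group of a surface with two boundary components, in every genus, that acts trivially over fields. In characteristic $0$ all these classes act non-trivially over $R_W$ for large $W$, by Theorem~\ref{detect}.

\section{Appendix A: Lifting invariants}

Representations of $\osp(W)$ are in general not semisimple, so an invariant in a quotient module need not lift to an invariant. We show that it does lift when the superdimension is large, by a version of the classical Casimir argument. A \emph{matching} in $W^{\ot k}$ is a tensor obtained from $\gamma^{\ot k/2}$ by permuting the factors. There are none when $k$ is odd.

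\begin{lem}\label{casimir}
Suppose that $\delta=\sdim W>\ell+1$. Let $Y$ be a quotient, as an $\osp(W)$--module, of a finite sum of shifted tensor powers $W^{\ot k}$ with $k\le\ell$. Then every element of $Y$ annihilated by $\osp(W)$ is the image of a linear combination of matchings.
\end{lem}

\begin{proof}
The Brauer algebra $B_k(\delta)$ acts on $W^{\ot k}$. The quadratic Casimir element $\Omega$ of $\osp(W)$, suitably normalized, acts on $W^{\ot k}$ as the element
$$\Omega_k=k(\delta-1)+2\sum_{i<j}(s_{ij}-e_{ij})\in B_k(\delta).$$
Here $s_{ij}$ transposes two factors, and $e_{ij}$ contracts them and inserts $\gamma$. This formula depends on $W$ only through $\delta$.

Consider first the Euclidean space $V=\QQ^\delta$. There $\Omega$ is minus a sum of squares of skew-symmetric operators. So $\Omega_k$ is diagonalizable over $\mathbb R$, and its kernel is the space of $\mathfrak{so}(\delta)$--invariants. Since $k<\delta$, Weyl's fundamental theorems \cite{Wey} say that these invariants are spanned by the matchings, and that $B_k(\delta)$ acts faithfully on $V^{\ot k}$.

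Choose $f\in\QQ[t]$ with $f(0)=1$ that vanishes at the non-zero eigenvalues of $\Omega_k$ for all $k\le\ell$. Then $f(\Omega_k)$ acts on $V^{\ot k}$ as the orthogonal projection onto the span of the matchings. This projection is a linear combination of Brauer diagrams without through strands. By faithfulness, $f(\Omega_k)$ equals that combination in $B_k(\delta)$. It follows that $f(\Omega)$ maps $W^{\ot k}$ into the span of the matchings.

Now let $z\in Y$ be annihilated by $\osp(W)$ and let $\tilde z$ be any lift. Then $f(\Omega)\tilde z$ is a linear combination of matchings, and its image is $f(\Omega)z=f(0)z=z$.
\end{proof}

\end{document}
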